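\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\GKc}{\mathcal{GK}^c}
\newcommand{\Mod}{\mathfrak{GK}^c}
\newcommand{\Fm}{\mathcal{L}_{\Box\Diamond}}
\newcommand{\termDef}[1]{\textbf{\textit{#1}}}

\title{Completeness of crisp G\"odel modal logic by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Rodriguez and Vidal that Fischer Servi's intuitionistic modal logic, extended with prelinearity and Dunn's axiom, is strongly complete for $[0,1]$-valued Kripke models with crisp accessibility. Successors in the canonical model are obtained as weighted averages of monotone functions, by one construction that serves both modalities. The Truth Lemma holds for all formulas at once, so infinite sets of premises need no separate argument. Global completeness and the usual frame restrictions follow from the same model. No earlier completeness theorem is used.
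\end{abstract}

\section{Introduction}

A crisp G\"odel-Kripke model is an ordinary Kripke frame on which formulas take values in $[0,1]$. The connectives are those of G\"odel logic, while $\Box$ and $\Diamond$ are the infimum and the supremum over the accessible worlds.

The $\Box$-fragment of the logic of these models was axiomatized by Caicedo and Rodriguez~\cite{CR10}, and the $\Diamond$-fragment by Metcalfe and Olivetti~\cite{MO11}. For both modalities and a $[0,1]$-valued accessibility relation, a strongly complete system $\mathcal{GK}$ was given in~\cite{CR15}. Rodriguez and Vidal~\cite{RV} settled the crisp bi-modal case: it suffices to add to $\mathcal{GK}$ the axiom $\Box(\varphi\vee\psi)\to(\Box\varphi\vee\Diamond\psi)$ of Dunn's positive modal logic~\cite{Du95}. The resulting system is called $\GKc$. Their result has since been carried over to bi-G\"odel logic~\cite{BFK}, and the $\mathsf{S4}$ extension of $\GKc$ has been proved complete for a birelational semantics~\cite{BDFM}.

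The proof in~\cite{RV} is the simplest one we know of for the real-valued semantics. It fixes a finite set of formulas and, for each modality, finds a witnessing homomorphism and rescales it interval by interval into a successor of the given world. These steps rely on auxiliary theorems drawn from the completeness of $\mathcal{GK}$ and of the two mono-modal fragments. Infinite sets of premises are then reached through a translation into classical first-order logic, compactness, the L\"owenheim--Skolem theorem and Horn's embedding lemma.

The contribution of this paper is a proof of the full theorem that needs neither the rescalings, nor the earlier completeness results, nor the first-order argument. It rests on convexity. A successor $w$ of a world $u$ has to satisfy
\[u(\Box\psi)\le w(\psi)\le u(\Diamond\psi)\quad\text{for all }\psi,\]
and has to order the formulas as a given prime theory does. If we ask only for weak monotonicity, there are a least solution $l$ and a greatest solution $r$. Switching from $l$ to $r$ at a cut of the order gives another solution. An average of these over countably many cuts is strictly monotone, and can be taken as close to $l$ or to $r$ as we wish.

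Several ingredients come from earlier work. Homomorphisms serve as worlds in~\cite{CR10,CR15}, and the inequalities above define accessibility in~\cite{RV}. Our Lemma~\ref{lem:witness} is a version for the whole language of \cite[Props.~4.3 and~4.7]{RV}, proved by Dunn's prime theory argument~\cite{Du95}. Lemma~\ref{lem:transfer} contains the reasoning behind the confluence properties of canonical birelational models \cite{FS84,Si94,BDFM}; its second item corresponds to \cite[Rem.~4.4]{RV}. Representing a countable order by a weighted sum of characteristic functions is a classical device. What we add is the choice of worlds in Definition~\ref{def:world} and the construction of successors in Proposition~\ref{prop:successor}.

Section~\ref{sec:prelim} fixes the semantics. Section~\ref{sec:logic} recalls $\GKc$ and proves what we need about its prime theories. Section~\ref{sec:completeness} proves local and global strong completeness, and Section~\ref{sec:extensions} treats frame restrictions.

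\section{Preliminaries}\label{sec:prelim}

\subsection{Propositional G\"odel logic}

The connectives are $\wedge,\vee,\to,\bot$, with $\neg\varphi\coloneqq\varphi\to\bot$ and $\top\coloneqq\neg\bot$. The calculus $\mathcal G$ consists of the axioms of intuitionistic propositional logic, the prelinearity axiom $(\varphi\to\psi)\vee(\psi\to\varphi)$, and modus ponens (MP). In the \termDef{standard G\"odel algebra} $[0,1]_G$, the operations $\wedge$ and $\vee$ are minimum and maximum, $\bot$ is $0$, and $a\to b$ is $1$ if $a\le b$ and $b$ otherwise. Thus $a\wedge b\le c$ if and only if $a\le b\to c$.

\subsection{Crisp G\"odel-Kripke models}

As in~\cite{RV}, the set $V$ of variables is countable. Hence so is the set $\Fm$ of formulas built from $V$ with the propositional connectives, $\Box$ and $\Diamond$. By a \termDef{homomorphism} we mean a map $\Fm\to[0,1]_G$ that preserves $\wedge,\vee,\to,\bot$.

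\begin{definition}
A \termDef{crisp G\"odel-Kripke model} $\langle W,R,e\rangle$ consists of a non-empty set $W$, a relation $R\subseteq W\times W$ and a map $e\colon W\times V\to[0,1]$. We extend $e$ to all formulas so that each $e(u,\cdot)$ is a homomorphism and
\[e(u,\Box\varphi)=\inf_{Ruw}e(w,\varphi),\qquad e(u,\Diamond\varphi)=\sup_{Ruw}e(w,\varphi),\]
where $\inf\emptyset=1$ and $\sup\emptyset=0$. A formula $\varphi$ is \termDef{true at} $u$ if $e(u,\varphi)=1$.
\end{definition}

We write $\Gamma\models_{\Mod}\varphi$ if, in every such model, $\varphi$ is true at each world at which all of $\Gamma$ is true. We write $\Gamma\models^g_{\Mod}\varphi$ if $\varphi$ is true everywhere in each such model in which all of $\Gamma$ is true everywhere.

\section{The logic $\GKc$ and its prime theories}\label{sec:logic}

\begin{definition}[\cite{RV}]
The system $\GKc$ extends $\mathcal G$ with the following schemes and rules:
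\begin{align*}
(K_\Box)&\ \Box(\varphi\to\psi)\to(\Box\varphi\to\Box\psi) &
(K_\Diamond)&\ \Diamond(\varphi\vee\psi)\to(\Diamond\varphi\vee\Diamond\psi)\\
(FS1)&\ \Diamond(\varphi\to\psi)\to(\Box\varphi\to\Diamond\psi) &
(FS2)&\ (\Diamond\varphi\to\Box\psi)\to\Box(\varphi\to\psi)\\
(F_\Diamond)&\ \neg\Diamond\bot &
(Cr)&\ \Box(\varphi\vee\psi)\to(\Box\varphi\vee\Diamond\psi)\\
(N_\Box)&\ \text{from }\vdash\varphi\text{ infer }\vdash\Box\varphi &
(N_\Diamond)&\ \text{from }\vdash\varphi\to\psi\text{ infer }\vdash\Diamond\varphi\to\Diamond\psi
\end{align*}
The two rules apply to theorems only. So $\Gamma\vdash_{\GKc}\varphi$ means that $\varphi$ follows by MP from $\Gamma$ and the set $Th(\GKc)$ of theorems.
\end{definition}

We need two derived schemes:
\[(C)\ (\Box\varphi\wedge\Box\psi)\to\Box(\varphi\wedge\psi),\qquad
(P)\ \Box(\varphi\to\psi)\to(\Diamond\varphi\to\Diamond\psi).\]
For $(C)$, apply $(N_\Box)$ and $(K_\Box)$ to $\varphi\to(\psi\to(\varphi\wedge\psi))$. For $(P)$, rule $(N_\Diamond)$ gives $\Diamond\varphi\to\Diamond((\varphi\to\psi)\to\psi)$. Then $(FS1)$ gives $\Diamond\varphi\to(\Box(\varphi\to\psi)\to\Diamond\psi)$, and we exchange the antecedents.

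\begin{lemma}\label{lem:sound}
Every theorem of $\GKc$ is true at every world of every crisp model.
\end{lemma}
\begin{proof}
The axioms of $\mathcal G$, $(K_\Diamond)$, $(F_\Diamond)$ and the rules are immediate. Write $\varphi_u$ for $e(u,\varphi)$. Whenever $Ruw$, we have
\begin{align*}
(\Box(\varphi\to\psi))_u\wedge(\Box\varphi)_u&\le\psi_w, &
(\varphi\to\psi)_w&\le(\Box\varphi\to\Diamond\psi)_u,\\
(\Diamond\varphi\to\Box\psi)_u&\le(\varphi\to\psi)_w, &
(\Box(\varphi\vee\psi))_u&\le\varphi_w\vee(\Diamond\psi)_u.
\end{align*}
Taking the infimum or supremum over $w$ yields $(K_\Box)$, $(FS1)$, $(FS2)$ and $(Cr)$.
\end{proof}

From now on, fix a set of formulas $\Lambda\supseteq Th(\GKc)$ that is closed under MP and contains $\Box\varphi$ whenever it contains $\varphi$. For the main theorem, $\Lambda$ is just $Th(\GKc)$.

A \termDef{theory} is a set of formulas that includes $\Lambda$ and is closed under MP. It is \termDef{prime} if it omits $\bot$ and contains a disjunct of each disjunction it contains. A set of formulas $\Delta$ is \termDef{directed} if it is non-empty and for all $\delta_1,\delta_2\in\Delta$ there is $\delta\in\Delta$ with $(\delta_1\vee\delta_2)\to\delta\in\Lambda$. The next two lemmas are standard propositional facts.

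\begin{lemma}\label{lem:prime}
A theory disjoint from a directed set $\Delta$ extends to a prime theory disjoint from $\Delta$.
\end{lemma}
\begin{proof}
By Zorn's lemma, extend it to a theory $x$ that is maximal among those disjoint from $\Delta$. Since $\Delta\ne\emptyset$, we have $\bot\notin x$. If $\varphi_1,\varphi_2\notin x$, maximality and the deduction theorem give $\delta_1,\delta_2\in\Delta$ with $\varphi_i\to\delta_i\in x$. Then $(\varphi_1\vee\varphi_2)\to\delta\in x$ for some $\delta\in\Delta$, so $\varphi_1\vee\varphi_2\notin x$.
\end{proof}

For a prime theory $x$, write $\varphi\le_x\psi$ if $\varphi\to\psi\in x$. This preorder is total, by prelinearity. It has $\bot$ as a least element, and its greatest elements are exactly the members of $x$. Its strict part is denoted by $<_x$ and its equivalence by $\equiv_x$. For any theory $z\supseteq x$, totality and MP give
\begin{equation}\label{eq:cut}
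\psi\notin z\ \text{ and }\ \chi\in z\quad\text{imply}\quad\psi<_x\chi .
\end{equation}
For a set of formulas $S$, put $x[S]\coloneqq\{\psi\colon\sigma\le_x\psi\text{ for some }\sigma\in S\}$ and $\Diamond S\coloneqq\{\Diamond\sigma\colon\sigma\in S\}$.

\begin{lemma}\label{lem:order}
Let $x$ be a prime theory.
\begin{enumerate}
\item If $\varphi\le_x\psi$, then $\varphi\wedge\psi\equiv_x\varphi$, $\varphi\vee\psi\equiv_x\psi$ and $(\varphi\to\psi)\equiv_x\top$.\\
If $\psi<_x\varphi$, then $\varphi\wedge\psi\equiv_x\psi$, $\varphi\vee\psi\equiv_x\varphi$ and $(\varphi\to\psi)\equiv_x\psi$.
\item If $S\neq\emptyset$ and $\bot\notin x[S]$, then $x[S]$ is a prime theory including $x\cup S$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Everything is immediate except $(\varphi\to\psi)\le_x\psi$ for $\psi<_x\varphi$. In that case $\varphi\le_x(\varphi\to\psi)$ fails, since contraction would give $\varphi\le_x\psi$. So $(\varphi\to\psi)\le_x\varphi$, and hence $(\varphi\to\psi)\le_x\varphi\wedge(\varphi\to\psi)\le_x\psi$.

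2. The set $x[S]$ is upward closed and includes $S$, so it includes $x$. By item~1, it is closed under $\wedge$ and contains a disjunct of each of its disjunctions. It is closed under MP because $\varphi\wedge(\varphi\to\psi)\le_x\psi$.
\end{proof}

We turn to the modal axioms. For prime theories $x,y$, write $x\lhd y$ if, for all $\psi$,
\[\Box\psi\in x\text{ implies }\psi\in y,\qquad\text{and}\qquad\psi\in y\text{ implies }\Diamond\psi\in x.\]
The two Fischer Servi axioms carry weak and strict inequalities from $y$ back to $x$.

\begin{lemma}\label{lem:transfer}
Let $x\lhd y$.
\begin{enumerate}
\item If $\psi\le_y\chi$, then $\Box\psi\le_x\Diamond\chi$.
\item If $\psi<_y\chi$, then $\Box\psi<_x\Diamond\chi$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\psi\le_y\chi$, then $\Diamond(\psi\to\chi)\in x$, and $(FS1)$ gives item~1. If $\Diamond\chi\le_x\Box\psi$, then $\Box(\chi\to\psi)\in x$ by $(FS2)$, so $\chi\le_y\psi$. This is the contrapositive of item~2.
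\end{proof}

Dunn's axiom provides the witnesses.

\begin{lemma}\label{lem:witness}
Let $x$ be a prime theory and $\varphi$ a formula.
\begin{enumerate}
\item If $\Box\varphi<_x\top$, there is $y$ with $x\lhd y$ such that $\theta\le_y\varphi$ implies $\Box\theta\le_x\Box\varphi$, for all $\theta$.
\item If $\bot<_x\Diamond\varphi$, there is $y$ with $x\lhd y$ such that $\varphi\le_y\theta$ implies $\Diamond\varphi\le_x\Diamond\theta$, for all $\theta$.
\end{enumerate}
We call such a $y$ a \termDef{witness} at $x$ for $\Box\varphi$ or for $\Diamond\varphi$, respectively.
\end{lemma}
\begin{proof}
We claim that if $\Delta$ is directed and $\Box\delta\notin x$ for all $\delta\in\Delta$, then some $y$ with $x\lhd y$ is disjoint from $\Delta$. The set $T=\{\psi\colon\Box\psi\in x\}$ is a theory, by $(K_\Box)$ and the closure of $\Lambda$ under $\Box$. The set $I=\{\chi\colon\Diamond\chi\notin x\}$ contains $\bot$ by $(F_\Diamond)$ and is closed under $\vee$ by $(K_\Diamond)$. So $\{\delta\vee\chi\colon\delta\in\Delta,\ \chi\in I\}$ is directed. It is disjoint from $T$, by $(Cr)$ and the primeness of $x$. Lemma~\ref{lem:prime} gives a prime $y\supseteq T$ disjoint from it, and hence from both $\Delta$ and $I$. This proves the claim.

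1. The formulas $\theta$ with $\Box\varphi<_x\Box\theta$ include $\top$ and are closed under $\wedge$, by $(C)$. So $\Delta=\{\theta\to\varphi\colon\Box\varphi<_x\Box\theta\}$ is directed. By $(K_\Box)$, no $\delta\in\Delta$ has $\Box\delta\in x$. The claim gives the required $y$.

2. The formulas $\theta$ with $\Diamond\theta<_x\Diamond\varphi$ include $\bot$ and are closed under $\vee$, by $(F_\Diamond)$ and $(K_\Diamond)$. So $\Delta=\{\varphi\to\theta\colon\Diamond\theta<_x\Diamond\varphi\}$ is directed. By $(P)$, no $\delta\in\Delta$ has $\Box\delta\in x$. The claim applies again.
\end{proof}

\section{Completeness of $\GKc$}\label{sec:completeness}

Given a prime theory $x_0$, we build a model with a world at which exactly the members of $x_0$ are true. Fix a countable set $X$ of prime theories such that $x_0\in X$ and, for every $x\in X$:
\begin{itemize}
\item[(X1)] $X$ contains a witness at $x$ for each $\Box\varphi<_x\top$ and each $\Diamond\varphi>_x\bot$;
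\item[(X2)] if $S$ is a singleton or $S=\Diamond z$ with $z\in X$, and $\bot\notin x[S]$, then $x[S]\in X$.
\end{itemize}
To obtain $X$, start from $\{x_0\}$ and add the required theories, supplied by Lemmas~\ref{lem:witness} and~\ref{lem:order}(2), in $\omega$ rounds. Each requirement involves at most two theories and one formula, so each round adds countably many theories and the union meets all requirements. For $x\in X$, put $X_x\coloneqq\{z\in X\colon x\subseteq z\}$. This set is countable and contains $x$.

Suprema and infima may turn a strict inequality into an equality. To prevent this, we ask our worlds to leave a gap at each theory in $X_x$.

\begin{definition}\label{def:world}
Let $x\in X$. A function $f\colon\Fm\to[0,1]$ is \termDef{$x$-monotone} if $\psi\le_x\chi$ implies $f(\psi)\le f(\chi)$. It \termDef{jumps at} $z\in X_x$ if
\[\sup_{\psi\notin z}f(\psi)<\inf_{\chi\in z}f(\chi).\]
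A \termDef{world over $x$} is an $x$-monotone function $u$ that jumps at every $z\in X_x$ and has $u(\bot)=0$ and $u(\top)=1$.
\end{definition}

The \emph{canonical model} $\mathfrak M=\langle W,R,e\rangle$ is given by:
\begin{itemize}
\item $W$ is the set of all worlds over members of $X$;
\item $Ruw$ if and only if $u(\Box\psi)\le w(\psi)\le u(\Diamond\psi)$ for all $\psi\in\Fm$;
\item $e(u,p)=u(p)$ for $p\in V$.
\end{itemize}

An \termDef{average} of a non-empty finite or countable family of functions $f_i$ is a pointwise sum $\sum_ic_if_i$ with all $c_i>0$ and $\sum_ic_i=1$.

\begin{remark}\label{rem:average}
An average $f$ of $x$-monotone functions $f_i$ is $x$-monotone, and it jumps at each $z\in X_x$ at which some $f_i$ jumps. Indeed, for $\psi\notin z$ and $\chi\in z$, all differences $f_j(\chi)-f_j(\psi)$ are non-negative by~\eqref{eq:cut}. Therefore $f(\chi)-f(\psi)\ge c_i\,(f_i(\chi)-f_i(\psi))$.
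\end{remark}

\begin{lemma}\label{lem:worlds}
There is a world over each $x\in X$. Every world $u$ over $x$ is a homomorphism, and $u(\varphi)=1$ if and only if $\varphi\in x$.
\end{lemma}
\begin{proof}
The characteristic function of $z\in X_x$ is $x$-monotone, jumps at $z$, and sends $\bot$ to $0$ and $\top$ to $1$. So any average of these functions, over all $z\in X_x$, is a world over $x$.

Let $u$ be a world over $x$ and let $\psi<_x\chi$. The set $x[\{\chi\}]$ contains $\chi$ and omits $\psi$ and $\bot$. By (X2), $u$ jumps at it, so $u(\psi)<u(\chi)$. Hence $u$ preserves both $\le_x$ and $<_x$. It is therefore a homomorphism, by Lemma~\ref{lem:order}(1). Also, $u(\varphi)=1$ exactly when $\varphi\equiv_x\top$, that is, when $\varphi\in x$.
\end{proof}

The following proposition is the main step.

\begin{proposition}\label{prop:successor}
Let $x,y\in X$ with $x\lhd y$, and let $u$ be a world over $x$. Put
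\[l(\psi)\coloneqq\sup_{\theta\le_y\psi}u(\Box\theta),\qquad r(\psi)\coloneqq\inf_{\psi\le_y\theta}u(\Diamond\theta).\]
For each $\varepsilon\in(0,1)$ there are $w,w'\in W$ with $Ruw$, $Ruw'$, $w\le l+\varepsilon$ and $w'\ge r-\varepsilon$.
\end{proposition}
\begin{proof}
The functions $l$ and $r$ are $y$-monotone, and for every $\psi$,
\begin{equation}\label{eq:bounds}
u(\Box\psi)\le l(\psi)\le r(\psi)\le u(\Diamond\psi),
\end{equation}
where the middle inequality comes from Lemma~\ref{lem:transfer}(1). For $z\in X_y$, define
\[f_z(\psi)\coloneqq\begin{cases}l(\psi)&\text{if }\psi\notin z,\\ r(\psi)&\text{if }\psi\in z.\end{cases}\]
Since $z$ is upward closed under $\le_y$ and $l\le r$, the function $f_z$ is $y$-monotone.

We show that $f_z$ jumps at $z$. Let $z'\coloneqq x[\Diamond z]$. If $\theta\notin z$, then~\eqref{eq:cut} and Lemma~\ref{lem:transfer}(2) give $\Box\theta<_x\Diamond\chi$ for all $\chi\in z$, so $\Box\theta\notin z'$. In particular $\Box\bot\notin z'$, hence $\bot\notin z'$, and $z'\in X_x$ by (X2). Thus $u$ jumps at $z'$. As $z$ is upward closed under $\le_y$ and $\Diamond z\subseteq z'$, we get
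\[\sup_{\psi\notin z}l(\psi)=\sup_{\theta\notin z}u(\Box\theta)\le\sup_{\alpha\notin z'}u(\alpha)<\inf_{\beta\in z'}u(\beta)\le\inf_{\theta\in z}u(\Diamond\theta)=\inf_{\chi\in z}r(\chi),\]
which is the required jump.

Now let $f$ be an average of the family $(f_z)_{z\in X_y}$, and put
\[w\coloneqq(1-\varepsilon)\,l+\varepsilon f,\qquad w'\coloneqq(1-\varepsilon)\,r+\varepsilon f.\]
Clearly $w\le l+\varepsilon$ and $w'\ge r-\varepsilon$. By Remark~\ref{rem:average}, both functions are $y$-monotone and jump at every $z\in X_y$. Both lie between $l$ and $r$, so by~\eqref{eq:bounds} they satisfy the inequalities that define $Ruw$ and $Ruw'$. Since $u(\Diamond\bot)=0$ and $u(\Box\top)=1$, those inequalities force the value $0$ at $\bot$ and $1$ at $\top$. So $w$ and $w'$ are worlds over $y$.
\end{proof}

\begin{lemma}[Truth Lemma]\label{lem:truth}
For all $u\in W$ and $\varphi\in\Fm$, we have $e(u,\varphi)=u(\varphi)$.
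\end{lemma}
\begin{proof}
We use induction on the formula. Lemma~\ref{lem:worlds} covers the propositional steps. For the modal steps it suffices to show, for a world $u$ over $x$, that
\[u(\Box\varphi)=\inf_{Ruw}w(\varphi)\qquad\text{and}\qquad u(\Diamond\varphi)=\sup_{Ruw}w(\varphi).\]
The definition of $R$ gives $\le$ in the first equation and $\ge$ in the second. This settles the first if $u(\Box\varphi)=1$, and the second if $u(\Diamond\varphi)=0$.

If $u(\Box\varphi)<1$, then $\Box\varphi<_x\top$, and (X1) gives a witness $y\in X$ for $\Box\varphi$ at $x$. For this $y$ we have $l(\varphi)=u(\Box\varphi)$, by the definition of a witness. So for each $\varepsilon\in(0,1)$, Proposition~\ref{prop:successor} gives a successor $w$ of $u$ with $w(\varphi)\le u(\Box\varphi)+\varepsilon$.

If $u(\Diamond\varphi)>0$, take instead a witness $y\in X$ for $\Diamond\varphi$. Then $r(\varphi)=u(\Diamond\varphi)$, and the proposition gives a successor $w'$ of $u$ with $w'(\varphi)\ge u(\Diamond\varphi)-\varepsilon$.
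\end{proof}

\begin{theorem}[Strong completeness; {\cite[Th.~4.10, Cors.~4.11 and~4.12]{RV}}]\label{th:main}
For every $\Gamma\cup\{\varphi\}\subseteq\Fm$,
\[\Gamma\vdash_{\GKc}\varphi\quad\text{if and only if}\quad\Gamma\models_{\Mod}\varphi.\]
\end{theorem}
\begin{proof}
Soundness follows from Lemma~\ref{lem:sound}, since MP preserves truth at a world. Suppose $\Gamma\nvdash_{\GKc}\varphi$, and let $\Lambda=Th(\GKc)$. The consequences of $\Gamma$ form a theory that omits $\varphi$. Lemma~\ref{lem:prime}, with $\Delta=\{\varphi\}$, gives a prime theory $x_0\supseteq\Gamma$ that omits $\varphi$. Build $\mathfrak M$ from $x_0$ and take a world $u$ over $x_0$. By Lemmas~\ref{lem:worlds} and~\ref{lem:truth}, all of $\Gamma$ is true at $u$ and $\varphi$ is not.
\end{proof}

Let ${}^\ast\GKc$ be $\GKc$ with the unrestricted rule $\varphi\vdash\Box\varphi$ added.

\begin{corollary}[Strong global completeness; {\cite[Cor.~4.14]{RV}}]
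For every $\Gamma\cup\{\varphi\}\subseteq\Fm$,
\[\Gamma\vdash_{{}^\ast\GKc}\varphi\quad\text{if and only if}\quad\Gamma\models^g_{\Mod}\varphi.\]
\end{corollary}
\begin{proof}
The added rule preserves truth throughout a model, which gives soundness. Conversely, let $\Lambda$ be the set of consequences of $\Gamma$ in ${}^\ast\GKc$, and suppose $\varphi\notin\Lambda$. Build $\mathfrak M$ from a prime theory $x_0$ that omits $\varphi$. Every member of $X$ includes $\Lambda$, so $\Gamma$ is true everywhere in $\mathfrak M$. But $\varphi$ is not true at the worlds over $x_0$.
\end{proof}

\section{Axiomatic extensions}\label{sec:extensions}

Since $R$ is defined using all formulas, frame properties can be read off the canonical model directly. Consider the following conditions and schemes:
\[\begin{array}{l@{\qquad}l@{\qquad}l}
\text{reflexive} & \Box\varphi\to\varphi & \varphi\to\Diamond\varphi\\
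\text{transitive} & \Box\varphi\to\Box\Box\varphi & \Diamond\Diamond\varphi\to\Diamond\varphi\\
\text{symmetric} & \Diamond\Box\varphi\to\varphi & \varphi\to\Box\Diamond\varphi\\
\text{euclidean} & \Diamond\Box\varphi\to\Box\varphi & \Diamond\varphi\to\Box\Diamond\varphi\\
\text{serial} & \Diamond\top &
\end{array}\]

\begin{theorem}[{\cite[Th.~5.4]{RV}}]
For any set of these conditions, $\GKc$ extended with the corresponding schemes is sound and strongly complete for the crisp models that satisfy the conditions.
\end{theorem}
\begin{proof}
Each scheme is valid under its condition, by the clauses for $\Box$ and $\Diamond$. For completeness, repeat the proof of Theorem~\ref{th:main} with $\Lambda$ the set of theorems of the extension. Every world of $\mathfrak M$ is then a homomorphism that sends the added axioms to $1$. It remains to check the conditions. Below, $\psi$ is arbitrary.
\begin{itemize}
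\item Reflexive: $u(\Box\psi)\le u(\psi)\le u(\Diamond\psi)$, so $Ruu$.
\item Transitive: if $Ruv$ and $Rvw$, then $Ruw$, because
\[u(\Box\psi)\le u(\Box\Box\psi)\le v(\Box\psi)\le w(\psi)\le v(\Diamond\psi)\le u(\Diamond\Diamond\psi)\le u(\Diamond\psi).\]
\item Symmetric: if $Ruv$, then $Rvu$, because
\[v(\Box\psi)\le u(\Diamond\Box\psi)\le u(\psi)\le u(\Box\Diamond\psi)\le v(\Diamond\psi).\]
\item Euclidean: if $Ruv$ and $Ruw$, then $Rvw$, because
\[v(\Box\psi)\le u(\Diamond\Box\psi)\le u(\Box\psi)\le w(\psi)\le u(\Diamond\psi)\le u(\Box\Diamond\psi)\le v(\Diamond\psi).\]
\item Serial: $e(u,\Diamond\top)=1$ by Lemma~\ref{lem:truth}, so $u$ has a successor.\qedhere
\end{itemize}
\end{proof}

\section{Conclusions}

Strong completeness of $\GKc$ comes down to two facts about prime theories and one construction. The Fischer Servi axioms compare the order of a theory with that of a successor (Lemma~\ref{lem:transfer}). Dunn's axiom supplies enough successors (Lemma~\ref{lem:witness}). Averaging turns them into real-valued worlds (Proposition~\ref{prop:successor}).

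We have not examined whether averaging also shortens the completeness proofs for $[0,1]$-valued accessibility~\cite{CR15} or for bi-G\"odel modal logic~\cite{BFK}.

\end{document}
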